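# Sharp bounds on the size of Fisher's exact test under Neyman's null

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $\alpha\le0.05$, the one-sided Fisher exact test has level $\alpha$ for the hypothesis of a nonpositive average treatment effect. This holds in every completely randomized experiment with binary outcomes, whatever the sizes of the two groups. Sudijono, Dobriban and Tchetgen Tchetgen [arXiv:2611.24821] proved validity for groups of equal size. For unequal groups they obtained the bound $2\alpha$ and left the sharp constant open. At the levels above, the constant is one for every allocation ratio.

## 1. Introduction

We study whether Fisher's exact test [9] supports conclusions about the average treatment effect in a finite population. The test is derived under the sharp null hypothesis that treatment affects no unit. Neyman's weaker null hypothesis [12] allows some units to be helped and others harmed, provided that the effects cancel. The relation between the two hypotheses has been debated since the 1930s [7]. Under the weaker one, the observed number of successes is random, and the usual proof of exactness fails.

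Sudijono, Dobriban and Tchetgen Tchetgen [18] recently showed that the test remains valid when exactly half of the units are treated. For other designs they bounded its size by $2\alpha$, and asked for the sharp constant as a function of the treated fraction. We show that under complete randomization this constant equals one for every fraction, every sample size and every $\alpha\le0.05$. Our proof does not cover one-sided levels between $0.05$ and $1/2$.

The argument starts from the idea of Aronow, Green and Lee [3] that, among all joint distributions of potential outcomes with given marginals, the comonotone one is the worst case for the variance. For binary outcomes with zero average effect, the comonotone distribution is exactly Fisher's null. We pass from variances to rejection probabilities by moving toward comonotonicity one pair of units at a time.

In practice, a trial with 2:1 allocation, or merely an odd number of subjects, can therefore use Fisher's test for the average effect without doubling the $p$-value.

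## 2. Setting

There are $n$ units with fixed potential outcomes $y_{1i},y_{0i}\in\{0,1\}$. A uniformly random set of $m$ units is treated, where $1\le m\le n-1$. Put $p=m/n$ and $q=1-p$. The average effect is $\tau=n^{-1}\sum_i(y_{1i}-y_{0i})$. We write $x_+=\max(x,0)$.

A *table* $v=(a,b,c,d)$ lists the numbers of treated successes, treated failures, control successes and control failures. Let $H_t$ be hypergeometric with
$$\Pr(H_t=j)=\binom tj\binom{n-t}{m-j}\Big/\binom nm ,$$
and define
$$h(v)=\Pr(H_{a+c}=a),\qquad \pi(v)=\Pr(H_{a+c}\ge a).$$
For a table with other group sizes, $\pi$ is computed from those sizes. Fisher's test rejects when the observed table $\mathbf v$ has $\pi(\mathbf v)\le\alpha$.

Call a unit *helped* if $(y_{1i},y_{0i})=(1,0)$ and *harmed* if $(y_{1i},y_{0i})=(0,1)$. When $\tau=0$, a population is described by two integers: the common total $k=\sum_iy_{1i}=\sum_iy_{0i}$, and the number $r$ of helped units, which equals the number of harmed units. Thus $k$ fixes the marginals and $r\le\min(k,n-k)$ fixes their coupling. The difference in means has variance
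$$V=\frac1{n-1}\Big\{\frac{k(n-k)}{m(n-m)}-\frac{2r}{n}\Big\}.$$
The sharp upper bound $V^H$ of [3, 15] is its value at the comonotone coupling $r=0$. For $0<k<n$,
$$1-\frac V{V^H}=\frac{2r\,m(n-m)}{n\,k(n-k)}.\tag{1}$$

### 2.1. Earlier results

The inequality $V\le V^H$ makes the test conservative in large samples; see Copas [6], Robins [15] and Ding and Dasgupta [8]. In finite samples, Caughey et al. [4] proved validity when no unit is helped. Chiba [5] and Rigdon and Hudgens [14] obtained exact tests for $\tau$ by maximizing a $p$-value over all null populations compatible with the data, and faster algorithms appear in [2, 11]. That maximum includes the sharp null, so its one-sided version is never smaller than $\pi(\mathbf v)$.

The closest work is [18]. Under $\tau\le0$, its Theorem 1 gives $\Pr\{\pi(\mathbf v)\le\alpha\}\le\alpha$ when $m=n/2$ and $\alpha\le1/2$. Its Theorem 4 gives the bound $2\alpha$ for every $m$. The first proof shows that the test is valid conditionally on $a+c$. For unequal groups this conditional statement is false, as Section 6 shows, so a different argument is needed.

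## 3. One step toward the comonotone coupling

Suppose that $\tau=0$ and $r\ge1$. The *reduced experiment* deletes one helped unit and one harmed unit, and treats $m-1$ of the remaining $n-2$ units at random. Its average effect is again zero. Denote its observed table by $\mathbf w$.

A *reduced table* is any $w=(a,b,c,d)$ with $a+b=m-1$ and $c+d=n-m-1$. Let $w^{ij}$ be the table obtained by adding a treated unit with outcome $i$ and a control unit with outcome $j$. Define
$$T=a+c+1,\qquad \bar T=b+d+1=n-T,\qquad S=a+\tfrac12-pT,\qquad \kappa=a+d-b-c,$$
$$\pi^*=\pi(w^{10})=\Pr(H_T>a),\qquad \eta=\frac{T!\,\bar T!}{a!\,b!\,c!\,d!}\Big/\binom nm .$$
Let $\phi_{ij}$ be the indicator of $\pi(w^{ij})\le\alpha$, and put
$$\gamma_{ij}=\begin{cases}(1-\alpha)\pi^*/\eta,&\phi_{ij}=1,\\ \alpha(1-\pi^*)/\eta,&\phi_{ij}=0.\end{cases}$$
Finally, define $g$ by
$$\begin{aligned}2(n-1)g(w)={}&(n-1+k-T)(\phi_{11}-\alpha)+(n-1-k+T)(\phi_{00}-\alpha)\\&-T(T-1)(d-b)\gamma_{00}-\bar T(\bar T-1)(a-c)\gamma_{11}\\&-T\bar T\max(\kappa\gamma_{10},\kappa\gamma_{01}).\end{aligned}\tag{2}$$

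**Lemma 1.** *If $\tau=0$ and $r\ge1$, then for every $\alpha\in(0,1)$,*
$$\Pr\{\pi(\mathbf v)\le\alpha\}-\alpha\le\Big(1-\frac V{V^H}\Big)\,\mathrm E\,g(\mathbf w).$$

The first factor is the relative gap between the variance and its sharp upper bound. The second concerns a population with one fewer helped unit, which makes an induction possible.

## 4. Finite-sample validity

**Proposition 1.** *Let $1\le m\le n-1$ and $0<\alpha\le1/20$. For every population with binary potential outcomes and $\tau\le0$,*
$$\Pr\{\pi(\mathbf v)\le\alpha\}\le\alpha .$$
*Moreover, the largest rejection probability over all such populations is attained by one with $y_{1i}=y_{0i}$ for all $i$.*

**Remark 1.** The constant one cannot be lowered. Whenever $\alpha$ is a possible value of $\pi$, some sharp null population rejects with probability exactly $\alpha$.

**Remark 2.** Some restriction on $\alpha$ is necessary. If $m=r=n/2$, then $a=c$ for every assignment and $\pi(\mathbf v)\to1/2$ in probability. The rejection probability then tends to one for every $\alpha>1/2$.

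**Remark 3.** The maximum in Proposition 1 ranges over the marginals as well as the coupling. For fixed $k$, the comonotone coupling maximizes the variance but need not maximize the rejection probability; see Table 1.

*Outline of proof.* We reduce to $\tau=0$ and $m\le n/2$, and use induction on $r$. By Lemma 1 it suffices to show that $\mathrm E\,g(\mathbf w)\le0$. Log-concavity bounds $g$ by $-\alpha$ plus three nonnegative terms. The first concerns tables with $S<0$, and the comonotone variance bound shows that its mean is at most $0.6\alpha$. The other two are controlled by the rejection probability of the reduced experiment. By the induction hypothesis, their means sum to less than $0.4\alpha$. The details are in the Appendix.

## 5. Two-sided tests and other designs

Let $\pi^-(v)=\Pr(H_{a+c}\le a)$. Interchanging successes and failures shows that $\pi^-$ satisfies Proposition 1 when $\tau\ge0$. A union bound gives the first part of the next result. The second part follows by conditioning on the number of treated units.

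**Corollary 1.** *If $\tau=0$ and $0<\alpha\le1/10$, then*
$$\Pr\big[2\min\{\pi(\mathbf v),\pi^-(\mathbf v)\}\le\alpha\big]\le\alpha .$$
*This inequality and that of Proposition 1 hold under every exchangeable design, including Bernoulli assignment with any probability, when the $p$-values are computed from the realized group sizes.*

**Remark 4.** The corollary concerns the two-sided test that doubles the smaller tail. We make no claim about two-sided tests that order tables by their probabilities or by the absolute difference in means.

## 6. Illustration

Take $n=20$, $m=5$ and $\alpha=0.05$, so that there are $15{,}504$ assignments. The table $(4,1,3,12)$ has $\pi=476/15504\approx0.031$. Proposition 1 allows rejection of $\tau\le0$, whereas the doubled $p$-value does not. In large trials, the normal approximation shows that doubling costs about 21% more subjects at one-sided level $0.025$ and 80% power.

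In this design the critical value for $a$ is 3 when $a+c\in\{3,4\}$, 4 when $5\le a+c\le7$, and 5 when $8\le a+c\le11$. No other total permits rejection. Table 1 gives exact counts for $k=5$. The variance decreases in $r$, but the rejection probability does not.

**Table 1.** Null populations with $n=20$, $m=5$ and $k=5$.

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $V/V^H$ | 1 | 0.9 | 0.8 | 0.7 | 0.6 | 0.5 |
| Rejecting assignments | 76 | 132 | 109 | 61 | 17 | 1 |

The same example shows that conditional validity fails. For $r=2$, the event $a+c=7$ comprises 560 assignments, and 40 of them reject. The conditional rejection probability is $1/14>0.05$.

## 7. Discussion

Lemma 1 holds at every level. The threshold $1/20$ enters only through our bound on $\mathrm E\,g(\mathbf w)$, and we have no reason to think it optimal. We conjecture that Proposition 1 extends to $\alpha\le1/2$, as it does for equal groups.

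The question in [18] also covers the unconditional randomization test for Bernoulli designs based on the centered Horvitz–Thompson statistic. Corollary 1 supplies a valid test for those designs, but it does not determine the size of that particular test.

## Appendix: Proofs

We first collect some elementary identities for a reduced table $w$. From the definition of $\eta$,
$$\eta=(a+1)(d+1)h(w^{10})=(b+1)(c+1)h(w^{01}),$$
$$h(w^{11})=\frac{(T+1)\eta}{\bar T(a+1)(c+1)},\qquad h(w^{00})=\frac{(\bar T+1)\eta}{T(b+1)(d+1)}.\tag{3}$$
Turning a random failure into a success changes $H_T$ into $H_{T+1}$, and the reverse operation gives $H_{T-1}$. Hence
$$\pi(w^{11})=\pi^*+\frac{\eta}{(c+1)\bar T},\qquad \pi(w^{00})=\pi^*+\frac{\eta}{(b+1)T},\qquad \pi(w^{01})=\pi^*+\frac{\eta}{(b+1)(c+1)}.\tag{4}$$
Since $T(d-b)+\bar T(a-c)=2nS$, the coefficients in (2) satisfy
$$T(T-1)(d-b)+\bar T(\bar T-1)(a-c)+T\bar T\kappa=2n(n-1)S.\tag{5}$$
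The identity $n(j-pT)=j(n-m-T+j)-(m-j)(T-j)$ makes the sum $\sum_{j>a}(j-pT)\Pr(H_T=j)$ telescope to $\eta/n$. Therefore
$$D_+:=\mathrm E(H_T-pT\mid H_T>a)=\frac{\eta}{n\pi^*},\qquad D_-:=\mathrm E(pT-H_T\mid H_T\le a)=\frac{\eta}{n(1-\pi^*)}.\tag{6}$$

Finally, attach independent uniform variables to the units and treat those with the smallest values. For any table with $a\ge1$, this gives the representation of Altham [1]:
$$\pi(a,b,c,d)=\Pr\{\mathrm{Bin}(b+d,B)\le b\},\qquad B\sim\mathrm{Beta}(a,c+1).\tag{7}$$
Here $B$ is the $a$th smallest value among the successes.

**Proof of Lemma 1.** Let $N(v)$ be the number of assignments that produce the table $v$, and let $M(w)$ be the corresponding number in the reduced experiment. Put $M_{ij}(v)=M(w)$ if $v=w^{ij}$, and $M_{ij}(v)=0$ if there is no such $w$.

(i) *Counting identities.* For a given assignment, let $U_1,U_0$ be the numbers of helped units under treatment and control, and define $R_1,R_0$ likewise for harmed units. Summing over the assignments that produce $v=(a,b,c,d)$ gives
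$$r^2M_{11}(v)=\sum U_1R_0,\qquad r^2M_{00}(v)=\sum U_0R_1 .$$
Because $a+c-k=U_1-R_1=(U_1R_0-U_0R_1)/r$, we have
$$(a+c-k)N(v)=r\{M_{11}(v)-M_{00}(v)\}.\tag{8}$$
With the convention $0/0=0$, define
$$N^I=N-\frac{rM_{11}}a-\frac{rM_{00}}d,\qquad N^O=N-\frac{rM_{11}}c-\frac{rM_{00}}b .$$
The first is nonnegative because $U_1\le a$, $U_0\le d$ and $R_0+R_1=r$. The second is nonnegative because $R_0\le c$, $R_1\le b$ and $U_0+U_1=r$.

For a reduced table $w=(a,b,c,d)$, put
$$A^I=(a+1)(d+1)N^I(w^{10}),\qquad A^O=(b+1)(c+1)N^O(w^{01}).$$
We claim that
$$A^O-A^I=r\kappa M(w).\tag{9}$$
The counts $M$ and $N$ are the coefficients of $z_1^az_2^bz_3^cz_4^d$ in
$$\mathcal M=(z_1+z_3)^{k-r}(z_2+z_4)^{n-k-r}\{(z_1+z_4)(z_2+z_3)\}^{r-1},\qquad \mathcal N=(z_1+z_4)(z_2+z_3)\mathcal M .$$
On polynomials in these four linear forms, $\partial_1+\partial_2$ and $\partial_3+\partial_4$ act as the same operator $\partial$. Thus
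$$\begin{aligned}(\partial_1\partial_4-\partial_2\partial_3)\mathcal N&=\partial(\partial_1-\partial_3)\mathcal N=r\,\partial\{(z_2+z_3-z_1-z_4)\mathcal M\}\\&=r\{(z_2-z_1)(\partial_1+\partial_2)+(z_3-z_4)(\partial_3+\partial_4)\}\mathcal M .\end{aligned}$$
The coefficient at $w$ on the left is $(a+1)(d+1)N(w^{10})-(b+1)(c+1)N(w^{01})$. On the right it is $r$ times
$$(a+1)M_{00}(w^{10})+(d+1)M_{11}(w^{10})-(b+1)M_{11}(w^{01})-(c+1)M_{00}(w^{01})-\kappa M(w).$$
This proves (9).

(ii) *Writing the test as a difference.* This step is an instance of Stein's method [17]. Let $\varepsilon(v)=1\{\pi(v)\le\alpha\}-\alpha$. Put $\Gamma_v(u)=(1-\alpha)u$ if $\pi(v)\le\alpha$, and $\Gamma_v(u)=\alpha(1-u)$ otherwise. Then $\Gamma_v$ is affine with slope $\varepsilon(v)$. The nonnegative functions
$$I(v)=\frac{\Gamma_v(\pi(v))}{h(v)},\qquad O(v)=\frac{\Gamma_v(\pi(v)-h(v))}{h(v)}$$
therefore satisfy $I-O=\varepsilon$. With the weight $\omega(v)=(a+c)(b+d)$, the definitions of $N^I$ and $N^O$ give
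$$\sum_vN\omega\varepsilon=\sum_v\omega\,(N^II-N^OO)+r\sum_wM(w)\{K_0(w)+K_1(w)\},\tag{10}$$
where
$$K_0=\omega(w^{00})\Big\{\frac{I(w^{00})}{d+1}-\frac{O(w^{00})}{b+1}\Big\},\qquad K_1=\omega(w^{11})\Big\{\frac{I(w^{11})}{a+1}-\frac{O(w^{11})}{c+1}\Big\}.$$
Write $\varepsilon_{ij}=\phi_{ij}-\alpha$, and note that $\gamma_{ij}=\Gamma_{w^{ij}}(\pi^*)/\eta$. By (3) and (4),
$$\frac{I(w^{00})}{d+1}=\frac{T(b+1)\gamma_{00}+\varepsilon_{00}}{\bar T+1},\qquad \frac{O(w^{00})}{b+1}=\frac{T(d+1)\gamma_{00}-\varepsilon_{00}}{\bar T+1}.$$
Since $\omega(w^{00})=(T-1)(\bar T+1)$, this and the symmetric calculation at $w^{11}$ yield
$$K_0=(T-1)\{2\varepsilon_{00}-T(d-b)\gamma_{00}\},\qquad K_1=(\bar T-1)\{2\varepsilon_{11}-\bar T(a-c)\gamma_{11}\}.\tag{11}$$

A table not of the form $w^{10}$ has $\pi=1$, and hence $I=0$. For a table not of the form $w^{01}$, we discard the nonpositive term $-\omega N^OO$. The first sum on the right of (10) is then at most $\sum_wT\bar T(A^I\gamma_{10}-A^O\gamma_{01})$.

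Now $\gamma_{10}$ is the smaller of $(1-\alpha)\pi^*/\eta$ and $\alpha(1-\pi^*)/\eta$, so $\gamma_{10}\le\gamma_{01}$. Since $A^I,A^O\ge0$, the quantity $A^I\gamma_{10}-A^O\gamma_{01}$ is at most $(A^I-A^O)\gamma$ for both $\gamma=\gamma_{10}$ and $\gamma=\gamma_{01}$. By (9),
$$\sum_v\omega\,(N^II-N^OO)\le-r\sum_wM(w)\,T\bar T\max(\kappa\gamma_{10},\kappa\gamma_{01}).\tag{12}$$

(iii) *Removing the weight.* If $v$ has $t$ successes, then $\omega(v)-k(n-k)=(t-k)(n-t-k)$. By (8),
$$\sum_vN\{\omega-k(n-k)\}\varepsilon=r\sum_wM(w)\{(\bar T-1-k)\varepsilon_{11}-(\bar T+1-k)\varepsilon_{00}\}.$$
Subtracting this from (10) and using (11) and (12), we obtain
$$k(n-k)\sum_vN\varepsilon\le2r(n-1)\sum_wM(w)g(w).$$
The total counts are $\sum N=\binom nm$ and $\sum M=\binom nm\,m(n-m)/\{n(n-1)\}$. The lemma now follows from (1). ∎

The next lemma uses two standard facts. Log-concavity of functions is preserved by convolution and by integration over $(-\infty,z]$ [13]. Log-concavity of a summable sequence $(x_j)_{j\ge j_0}$ without internal zeros is preserved by taking tail sums, because $\sum_{i\ge0}x_{j+i}/x_j$ is nonincreasing in $j$ on the support. Put $L=\log20$ and
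$$\Delta=(a+1)(d+1)-(b+1)(c+1)=nS+\kappa/2 .$$

**Lemma 2.** *Let $w$ be a reduced table.*

*(i) If $\pi^*\le1/20$, then $\Delta/(nD_+)\ge1-1/L$. If in addition $m\le n/2$, then $d>b$.*

*(ii) If $\pi(w^{01})\le1/20$, then $S/D_+\ge1-1/L$.*

**Proof.** (i) Let $B_1\sim\mathrm{Beta}(a+1,c+1)$ and $B_0\sim\mathrm{Beta}(b+1,d+1)$ be independent, with densities $f_1$ and $f_0$. The difference $Z=B_1-B_0$ has a log-concave density and mean $\Delta/\{(T+1)(\bar T+1)\}$. By (7), $\Pr(Z<0)=\pi^*$.

We have $\{x(1-x)f_1(x)\}'=(T+1)(\mathrm EB_1-x)f_1(x)$, and similarly for $f_0$ with $\bar T$ in place of $T$. Consequently,
$$\mathrm E[(\mathrm EZ-Z)1\{Z<0\}]=\Big(\frac1{T+1}+\frac1{\bar T+1}\Big)\int_0^1x(1-x)f_1f_0\,dx=\frac{(n+2)\eta}{(n+1)(T+1)(\bar T+1)}.$$
With $\ell=\mathrm E(-Z\mid Z<0)$, this and (6) give
$$\frac{\mathrm EZ}{\mathrm EZ+\ell}=\frac{n+1}{n+2}\cdot\frac{\Delta}{nD_+}.$$
The function $z\mapsto\mathrm E(z-Z)_+$ is log-concave, with value $\pi^*\ell$ and derivative $\pi^*$ at zero. Therefore
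$$z-\mathrm EZ\le\mathrm E(z-Z)_+\le\pi^*\ell\exp(z/\ell).$$
Taking $z=L\ell$ gives $\mathrm EZ\ge(L-1)\ell$, which proves the first claim.

In particular $\Delta>0$. If $d\le b$, this forces $a>c$. Then $a+b>c+d$, that is, $m>n/2$.

(ii) The sequence $G(j)=\mathrm E(H_T-j)_+$ is log-concave, being a twice-iterated tail sum of a hypergeometric mass function. Put
$$\rho=\frac{G(a)}{G(a-1)},\qquad \lambda=-\log\rho,\qquad \ell=\frac1{1-\rho}-\frac12=\frac12\coth\frac\lambda2 .$$
Since $\pi^*=G(a)-G(a+1)\ge(1-\rho)G(a)$, we have $D_+-S=G(a)/\pi^*-1/2\le\ell$. It therefore suffices to prove that $S\ge(L-1)\ell$.

By hypothesis, $(1-\rho)G(a-1)=\Pr(H_T\ge a)\le1/20$. For each integer $i\ge0$, Jensen's inequality and log-concavity give
$$i+\tfrac32-S\le G(a-1-i)\le\frac{\rho^{-i}}{20(1-\rho)}.\tag{13}$$
If $\lambda>4$, then $\ell<0.52$, and (13) with $i=0$ gives $S>1.44>(L-1)\ell$.

If $\lambda\le4$, take $i=\lfloor L/\lambda\rfloor$ and $u=L/\lambda-i$. Then $\rho^{-i}/20=\rho^u\le1-u(1-\rho)$, so (13) gives $S\ge1+L/\lambda-\ell$. The inequality $\coth x\le1/x+x/3$ shows that $1/\lambda\ge\ell-1/3$. As $L<3$, we again obtain $S\ge(L-1)\ell$. ∎

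**Lemma 3.** *Let $m\le n/2$ and $\alpha\le1/20$, and put $s=(-S)_+$. For every reduced table,*
$$g(w)\le-\alpha+\alpha\frac{s}{D_-}+0.368\,\phi_{00}+\Big\{\frac{k-T}{2(n-1)}-\frac18\Big\}_+\phi_{11}.$$

**Proof.** If $\phi_{00}=\phi_{11}=0$, then $\phi_{01}=0$ by (4). Bounding the maximum in (2) below by $\kappa\gamma_{01}$ and using (5) and (6), we get $g\le-\alpha-\alpha S/D_-$, as required.

Suppose now that $\phi_{00}+\phi_{11}\ge1$, and let $J=(\alpha-\pi^*)/\eta$. By (4), $J\ge1/(T\bar T)$ and $\phi_{10}=1$. Also
$$\gamma_{ij}=\frac{1-\alpha}{nD_+}+J(1-\phi_{ij}).$$
Lemma 2(i) gives $d>b$. If $\phi_{11}=0$, then $\pi(w^{00})<\pi(w^{11})$. By (4) this means $(c+1)d<(b+1)a$, and hence $a>c$. Thus the multiples of $J$ in $\gamma_{00}$ and $\gamma_{11}$ contribute nonpositive amounts to (2). Discarding them and using (5),
$$g\le\Big\{\frac12+\frac{k-T}{2(n-1)}\Big\}\phi_{11}+\Big\{\frac12-\frac{k-T}{2(n-1)}\Big\}\phi_{00}-\alpha-\beta,\tag{14}$$
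where
$$\beta=\frac{(1-\alpha)S}{D_+}+\frac{JT\bar T\,\kappa_+(1-\phi_{01})}{2(n-1)}.$$

We claim that $\beta\ge(1-\alpha)(1-1/L)$. If $\phi_{01}=1$, this is Lemma 2(ii). If $\phi_{01}=0$, note that
$$D_+=(1-\pi^*)\{\mathrm E(H_T\mid H_T>a)-\mathrm E(H_T\mid H_T\le a)\}\ge1-\alpha .$$
Together with $JT\bar T\ge1$, this gives
$$\beta\ge\frac{(1-\alpha)\{S+\kappa/(2n)\}}{D_+}=\frac{(1-\alpha)\Delta}{nD_+},$$
and Lemma 2(i) applies.

Hence $\beta\ge0.95(1-1/L)>0.632$. The two braces in (14) are nonnegative and sum to one. If $\phi_{00}=1$, then $g\le-\alpha+0.368$. Otherwise $g\le-\alpha+(k-T)/\{2(n-1)\}-1/8$. ∎

**Lemma 4.** *If $2\le m\le n/2$, then $\mathrm E(s/D_-)\le3/5$ in the reduced experiment.*

**Proof.** (i) *Pointwise bounds.* Suppose that $s>0$, and write $D_-=s+\ell$ with $\ell=\mathrm E(a+\frac12-H_T\mid H_T\le a)$. Since $\ell\ge1/2$,
$$s/D_-\le s/(s+\tfrac12).\tag{15}$$

Because $a<pT$, the mass function of $H_T$ is nondecreasing up to $a$. Given $H_T\le a$, add an independent uniform variable on $(0,1)$ to $a-H_T$. The sum is nonnegative, has mean $\ell$, and has density at most $h(w^{01})/(1-\pi^*)$. It follows that $2\ell\ge(1-\pi^*)/h(w^{01})$. By (6),
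$$2\ell(s+\ell)\ge\nu:=\frac{(b+1)(c+1)}n=\frac{(p\bar T+s+\frac12)(qT+s+\frac12)}n .$$
Solving for $s/(s+\ell)$ gives a discrete form of Komatu's bound on Mills' ratio [10]:
$$s/D_-\le\Psi(s/\sqrt\nu),\qquad \Psi(z)=z\big(\sqrt{z^2+2}-z\big).\tag{16}$$
The inverse of $\Psi$ is $\psi\mapsto\psi/\sqrt{2(1-\psi)}$. Thus $\Psi$ is increasing, concave and less than one. Its derivative with respect to $\log z^2$ is $\Psi(1-\Psi)/(2-\Psi)\le1/5$. For $0\le\xi<1$ we therefore have
$$\Psi\Big(\frac z{\sqrt{1-\xi}}\Big)-\Psi(z)\le\min\Big\{1,\frac15\log\frac1{1-\xi}\Big\}\le\frac\xi5+\xi^2.\tag{17}$$
For the last step, $-\log(1-\xi)\le\xi+2\xi^2$ when $\xi\le0.91$, and the right side of (17) exceeds one when $\xi>0.91$.

(ii) *Moments.* In the reduced experiment, let $X_1$ and $X_0$ be the sums of $y_{1i}$ and $y_{0i}$ over the treated units. They have the same hypergeometric law, and $S=qX_1+pX_0$ up to an additive constant. The variance of $S$ is largest under the comonotone coupling $X_1=X_0$, so
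$$\operatorname{Var}S\le\frac{(m-1)(n-m-1)}{(n-2)^2}\cdot\frac{(k-1)(n-k-1)}{n-3}\le pq\cdot\frac{k(n-k)}n=:\sigma^2 .$$
The second inequality holds factor by factor, since $n\ge4$. Also
$$\mathrm ES=\frac{(q-p)(n-2k)}{2(n-2)}.$$
Put $\theta=(-\mathrm ES)_+$. From $k\le n-1$ and $p\ge1/n$ we obtain
$$\theta\le\tfrac12-p,\qquad 2\theta\le\frac{(q-p)(k+1)}n\le\frac{p(n-k)+qk}n .\tag{18}$$
Let $\bar s=\mathrm Es$. As in Scarf [16], $2\bar s=\mathrm E|S|-\mathrm ES\le(\sigma^2+\theta^2)^{1/2}+\theta$, so
$$4\bar s(\bar s-\theta)\le\sigma^2.\tag{19}$$

(iii) *Conclusion.* If $\bar s\le3/4$, the lemma follows from (15) and Jensen's inequality. Suppose that $\bar s>3/4$. Then (18) and (19) give $\sigma^2\ge3/4+3p\ge9p/2$. Put
$$\xi=\frac{(k-T)_+}{k}+\frac{(T-k)_+}{n-k}<1 .$$
The variable $T-k$ is the number of treated helped units minus the number of treated harmed units. It is symmetric about zero, with variance
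$$\frac{2(r-1)(m-1)(n-m-1)}{(n-2)(n-3)}\le2rpq .$$
Since $r\le\min(k,n-k)$,
$$\mathrm E\xi^2\le pq\Big(\frac1k+\frac1{n-k}\Big)=\frac{p^2q^2}{\sigma^2}\le\frac29\,pq^2\le\frac8{243}.$$

When $s>0$, (18) gives $\nu\ge(1-\xi)\{\sigma^2+\theta(2s+1)\}$. Define $z(s)=s\{\sigma^2+\theta(2s+1)\}^{-1/2}$, which is increasing and concave. By (16) and (17), $s/D_-\le\Psi(z(s))+\xi/5+\xi^2$, and this holds trivially when $s=0$. By (19) and $\theta\le1/2$,
$$\sigma^2+\theta(2\bar s+1)\ge4\bar s^2-(\bar s-\tfrac12)\ge\tfrac72\,\bar s^2,$$
so $z(\bar s)^2\le2/7$. Jensen's inequality now gives
$$\mathrm E(s/D_-)\le\frac{\sqrt{32}-2}7+\frac15\sqrt{\frac8{243}}+\frac8{243}<0.523+0.037+0.033<\frac35 .\qquad∎$$

**Proof of Proposition 1.** (i) *Reductions.* Raising some $y_{1i}$ from 0 to 1 cannot increase $\pi(\mathbf v)$, because $\Pr(H_{t+1}\ge a+1)\le\Pr(H_t\ge a)$. As in [18], we may therefore assume that $\tau=0$.

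We use induction on $r$, simultaneously for all $n$ and $m$. The case $r=0$ is Fisher's sharp null, so let $r\ge1$. Interchanging both the two groups and the two outcomes sends $(a,b,c,d)$ to $(d,c,b,a)$ and preserves $\pi$, $\tau$ and $r$. We may thus assume that $m\le n/2$.

If $m=1$, rejection requires $a=1$. This event has probability $k/n$, and on it $\pi(\mathbf v)\ge k/n$, so the bound holds. If $n\le5$, then $\binom nm<20$ and the test never rejects. From now on, $2\le m\le n/2$ and $n\ge6$.

(ii) *The bound $\mathrm E\phi_{00}\le\alpha$.* Suppose that $\phi_{00}=1$. Then $a\ge1$, and $d>b$ by Lemma 2(i). Let $B\sim\mathrm{Beta}(a,c+1)$ and $\pi_0=\Pr\{\mathrm{Bin}(\bar T,B)\le b\}$. By (7),
$$\pi(w^{00})-\pi_0=\binom{\bar T}{b+1}\mathrm E\{B^{b+1}(1-B)^{d+1}\},\qquad \pi(w)-\pi_0=\binom{\bar T-1}{b}\mathrm E\{B^{b+1}(1-B)^{d}\}.$$
The ratio of the first quantity to the second is $q\bar T/(b+1)$. This is at least one, since $q\ge1/2$ and $\bar T\ge2(b+1)$. Thus $\pi(w)\le\pi(w^{00})\le\alpha$. Applying the induction hypothesis to the reduced experiment gives
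$$\mathrm E\phi_{00}\le\Pr\{\pi(\mathbf w)\le\alpha\}\le\alpha.\tag{20}$$

(iii) *The last term in Lemma 3.* Write $j=k-T$ and $\chi=[j/\{2(n-1)\}-1/8]_+$. We claim that
$$\mathrm E(\chi\phi_{11})\le\tfrac1{32}\,\mathrm E\phi_{00}.\tag{21}$$
Consider a reduced assignment with $\chi>0$. Suppose that it has $u$ treated helped units and $u'$ control harmed units. It then has $u+j$ treated harmed units and $u'+j$ control helped units.

Swap the assignments of one treated harmed unit and one control helped unit. The new table $\tilde w$ satisfies $\tilde w^{00}=w^{11}$. There are $(u+j)(u'+j)$ possible swaps. Each resulting assignment arises from exactly $(u+1)(u'+1)$ swaps, all with the same values of $u$, $u'$ and $j$. By double counting, (21) follows once we show that
$$\chi\,\frac{(u+1)(u'+1)}{(u+j)(u'+j)}\le\frac1{32}.$$

Put $i=u+u'=r-1-j$. Since $n-1\ge2(i+j)+1$, we have $\chi<1/8$. The condition $\chi>0$ forces $i\le j-1$ and, because $n\ge6$, also $j\ge2$. By concavity of $x\mapsto\log\{(x+1)/(x+j)\}$, the displayed ratio is at most $\{(i+2)/(i+2j)\}^2$. This is at most $1/4$ unless $(i,j)=(1,2)$. In that case $n\ge8$, so $\chi\le1/56$, and the ratio is at most one. This proves (21).

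(iv) *Completing the induction.* Lemmas 3 and 4, with (20) and (21), give
$$\mathrm E\,g(\mathbf w)\le\alpha\Big(-1+\frac35+0.368+\frac1{32}\Big)<0 .$$
Lemma 1 now yields $\Pr\{\pi(\mathbf v)\le\alpha\}\le\alpha$.

For the last assertion, we may assume that some table is rejected. Let $\alpha^*$ be the largest value of $\pi$ not exceeding $\alpha$, attained at a table with $t$ successes. The tests at levels $\alpha$ and $\alpha^*$ coincide, so every population with $\tau\le0$ rejects with probability at most $\alpha^*$. The sharp null population with $k=t$ rejects with probability exactly $\alpha^*$. ∎
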